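\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newenvironment{claimproof}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}}
  {\end{proof}}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\EV}{\textsc{End-Vertex}}
\newcommand{\PSO}{\textsc{Partial Search Order}}
\newcommand{\Sched}{\textsc{Scheduled LDFS}}
\newcommand{\ThreeColor}{\textsc{3-Coloring}}

\title{On Long Memories and Last Vertices:\\
A Tight Lower Bound for the End-Vertex Problem of Lexicographic DFS}
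\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The end-vertex problem of a graph search asks whether the search can visit a given vertex last. For Breadth-First Search (BFS), Depth-First Search (DFS), and Maximum Cardinality Search, it can be solved in $2^n n^{\O(1)}$ time on graphs with $n$ vertices. For Lexicographic BFS (LBFS) and Lexicographic DFS (LDFS), the best known bound has been that of trying all $n!$ orderings, and the existence of single-exponential algorithms has been open. We settle this question for LDFS. Unless the Exponential Time Hypothesis fails, its end-vertex problem cannot be solved in $2^{o(n\log n)}$ time. Thus, brute force is optimal up to a constant factor in the exponent. The proof develops an idea from the kernel lower bounds of Beisegel, Köhler, Scheffler, and Strehler [arXiv:2609.29451], who force LDFS to replay an earlier choice. We also show that LBFS behaves differently: its end-vertex problem can be solved in $2^{\O(n\log\log n)}$ time and polynomial space.
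\end{abstract}

\section{Introduction}

Many algorithms run a graph search because of the vertex in which it ends. The last vertex of a Lexicographic Breadth-First Search (LBFS) is simplicial if the graph is chordal~\cite{rose}, and it belongs to a dominating pair if the graph is AT-free~\cite{dompair}. In multi-sweep algorithms, such as the one for recognizing interval graphs~\cite{interval}, it is the start vertex of the next search. The depth-first counterpart of LBFS, Lexicographic Depth-First Search (LDFS), is due to Corneil and Krueger~\cite{unified} and has been applied, for example, to path covers of cocomparability graphs~\cite{pathcover}.

Corneil, Köhler, and Lanlignel~\cite{ckl} introduced the problem \EV{}: given a graph and a vertex $t$, is there a search ordering that ends with $t$? They proved that it is \NP-complete for LBFS. The same holds for BFS, DFS, and LDFS~\cite{chm}, as well as for Maximum Cardinality Search (MCS)~\cite{endvertex}. Polynomial-time algorithms are known for several graph classes~\cite{endvertex,gorzny,rong}.

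On general graphs, all these problems can be solved in $n!\cdot n^{\O(1)}$ time by testing every ordering. Kratsch, Liedloff, and Meister~\cite{klm} improved this to $2^n n^{\O(1)}$ for BFS and DFS. Rong, Cao, Wang, and Wang~\cite{rong} pursued the question of which end-vertex problems have single-exponential algorithms and obtained the same bound for BFS, DFS, and MCS. The two lexicographic searches remained open. To our knowledge, no algorithm with running time $2^{o(n\log n)}$ was known for either of them, and no lower bound excluded a running time of $2^{\O(n)}$.

There are precedents for both answers. Many vertex ordering problems yield to dynamic programming over subsets~\cite{ordering}. In contrast, the Exponential Time Hypothesis (ETH) rules out $2^{o(n\log n)}$ time for subgraph isomorphism~\cite{cygan}, for the Hadwiger number~\cite{hadwiger}, and for permutation constraints of arity four~\cite{kim}. The obstacle to dynamic programming for a lexicographic search is that its next step depends on the order of the visited vertices and not only on their set. Hence, we have to find out how much of this order a graph with few vertices can make relevant.

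Recently, Beisegel, Köhler, Scheffler, and Strehler~\cite{source} exploited this memory for a different purpose. They showed that finding LDFS trees with few or many internal vertices is unlikely to admit polynomial kernels. In their reductions, LDFS makes a free choice at the beginning and is then steered through the rest of the graph by auxiliary vertices. In particular, in their reduction for the maximization problem, the chosen vertices have private neighbors, which the search is later forced to visit in reverse order. They use this replay to count the chosen vertices. Here, the replayed order itself will carry the information, namely $\Theta(\log n)$ bits per vertex.

\paragraph{Our Contribution.}
In Section~\ref{sec:ldfs}, we show that \EV{} of LDFS cannot be solved in $2^{o(n\log n)}$ time, unless the ETH fails. We first turn the steering of~\cite{source} into a general tool: with a constant number of new vertices per step, one can prescribe the set from which LDFS takes its next vertex without affecting its memory. We then use replays to verify a 3-coloring of a graph with $N$ vertices within a graph with $\O(N/\log N)$ vertices.

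In Section~\ref{sec:lbfs}, we show that the lower bound does not extend to LBFS, by giving an algorithm with running time $2^{\O(n\log\log n)}$. It also solves Scheffler's more general \PSO{} problem~\cite{psop}. We do not decide whether single-exponential time is possible for LBFS. Table~\ref{tab:results} compares the bounds.

\begin{table}[ht]
\centering
\caption{Running times for \EV{} on general graphs, without polynomial factors. The lower bound assumes the ETH.}\label{tab:results}
\medskip
\begin{tabular}{lcccc}
\toprule
 & BFS, DFS & MCS & LBFS & LDFS\\
\midrule
known & $2^n$~\cite{klm,rong} & $2^n$~\cite{rong} & $n!$ & $n!$\\[0.5ex]
new & & & $2^{\O(n\log\log n)}$ & no $2^{o(n\log n)}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

Graphs are finite, simple, and undirected, and $n$ denotes the number of vertices of the input graph $G$. We write $[k]$ for $\{1,\dots,k\}$, and $u\prec_\sigma v$ if $u$ comes before $v$ in the ordering $\sigma$. Partial orders are strict.

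Suppose that some vertices have been visited in a certain order. The \emph{label} of an unvisited vertex is the set of its visited neighbors. Two unvisited vertices are \emph{tied} if their labels are equal. If $u$ and $v$ are not tied, consider the symmetric difference of their labels. For LDFS, $u$ \emph{beats} $v$ if the most recently visited vertex of this set is a neighbor of $u$. For LBFS, $u$ \emph{beats} $v$ if the earliest visited vertex of this set is a neighbor of $u$. Both rules order the labels linearly. In each step, the search visits an arbitrary unvisited vertex that no unvisited vertex beats. The resulting orderings are the \emph{LDFS orderings} and \emph{LBFS orderings}, respectively~\cite{unified,rose}. The following facts are immediate from the definition.

\begin{observation}\label{obs:next}
Consider an LDFS of a connected graph, and let $x$ be the vertex visited most recently.
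\begin{enumerate}
\item[(i)] The visited vertices induce a connected subgraph.
\item[(ii)] If $x$ has an unvisited neighbor, then the next vertex is a neighbor of $x$.
\item[(iii)] Let $W$ consist of the $k$ vertices visited directly before $x$, for some $k$. If exactly one unvisited neighbor of $x$ has a neighbor in $W$, then it is the next vertex.
\end{enumerate}
\end{observation}

The problem \PSO{} of a search asks, for a graph $G$ and a partial order on $V(G)$, whether some search ordering of $G$ is a linear extension of that order~\cite{psop}. \EV{} is the special case in which the order only places all other vertices before $t$.

The ETH states that there is an $\varepsilon>0$ such that \textsc{3-Sat} with $N$ variables cannot be solved in $\O(2^{\varepsilon N})$ time. We use a standard consequence of the sparsification lemma~\cite{ipz} and of the reductions in~\cite{gjs}.

\begin{lemma}[see Cygan et al.~\cite{cygan}]\label{lem:eth}
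Unless the ETH fails, there is a $\delta>0$ such that \ThreeColor{} of graphs with $N$ vertices and maximum degree at most four cannot be solved in $\O(2^{\delta N})$ time.
\end{lemma}

\section{A Lower Bound for LDFS}\label{sec:ldfs}

In this section, ``beats'' always refers to the rule of LDFS.

\subsection{Steering the Search}

We start with a variant of LDFS in which a schedule determines which vertices compete in each step. Let $H$ be a graph with $h$ vertices, not necessarily connected, whose vertex set is partitioned into independent sets called \emph{classes}. A \emph{schedule} is a sequence $(Q_1,\dots,Q_h)$ of classes in which every class $Q$ occurs exactly $|Q|$ times. A \emph{run} is an ordering $(v_1,\dots,v_h)$ of $V(H)$ such that, for every $i$, we have $v_i\in Q_i$ and no unvisited vertex of $Q_i$ beats $v_i$ after $v_1,\dots,v_{i-1}$ have been visited. Note that every initial sequence obeying this rule can be completed to a run.

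\begin{problem}[\Sched]~
\begin{description}
\item[Instance:] A graph $H$, a partition of $V(H)$ into classes, a schedule, a vertex $t$.
\item[Question:] Is there a run that ends with $t$?
\end{description}
\end{problem}

Ordinary LDFS can simulate a schedule at linear cost. The difficulty is that a vertex which directs the search into a class improves the labels of the whole class, so the search tends to return there. We therefore let it leave each class through private neighbors.

\begin{lemma}\label{lem:steer}
Given an instance of \Sched{} with $h$ vertices, we can construct in polynomial time an equivalent instance of \EV{} of LDFS whose graph is connected and has $8h+4$ vertices.
\end{lemma}

\begin{proof}
We obtain $G$ from $H$ as follows. For every $v\in V(H)$, we add a vertex $v'$ and the edge $vv'$. For a class $Q$, let $Q'=\{v'\mid v\in Q\}$. We further add vertices $a_i,b_i,c_i$ for $1\le i\le h$, vertices $d_i,e_i,f_i$ for $0\le i<h$, and four vertices $r,s,p,q$. The remaining edges are:
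\begin{enumerate}
\item the triangles $a_ib_ic_i$ for $1\le i\le h$ and $b_id_ie_i$ for $1\le i<h$;
\item the triangles $d_ie_if_i$, $e_if_ia_{i+1}$, and $f_ia_{i+1}b_{i+1}$ for $0\le i<h$;
\item all edges from $c_i$ to $Q_i$ and from $a_i$ to $Q_i'$ for $1\le i\le h$;
\item all edges from $d_i$ to $Q_i'$ for $1\le i<h$;
\item the edges $rs$, $sp$, $pq$, $qd_0$, $sd_0$, $rt'$, and $qt'$.
\end{enumerate}
The graph $G$ is connected and has $8h+4$ vertices. We ask whether $t'$ is an end-vertex of $G$. The edges of the last item serve to fix the beginning of the search.

\begin{claim}\label{cl:start}
Every LDFS ordering $\sigma$ of $G$ that ends with $t'$ starts with $(r,s,p,q,d_0)$.
\end{claim}

\begin{claimproof}
Suppose that $\sigma$ does not start with $r$. Since the only neighbors of $r$ are $s$ and $t'$, we have $s\prec_\sigma r$, and $t'$ directly follows $r$. When $r$ is chosen, its label is $\{s\}$, while the label of $t'$ contains $q$ and $t$. As $t'$ does not beat $r$, both $q$ and $t$ precede $s$. Neither of them is adjacent to $s$, and $t'$ does not beat $s$ when $s$ is chosen. Hence, some neighbor $x\in\{p,d_0\}$ of $s$ is visited after both $q$ and $t$ and before $s$.

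If $x=p$, then $p$ is chosen with the label $\{q\}$, which is a proper subset of the label of $t'$; a contradiction. If $x=d_0$, then the vertices before $d_0$ induce a connected subgraph of $G-\{d_0,t'\}$ that contains $q$ and $t$. This is impossible, since $\{r,s,p,q\}$ is a component of $G-\{d_0,t'\}$.

Thus, $\sigma$ starts with $(r,s)$, and its third vertex is $p$ or $d_0$. Suppose that it is $d_0$. If the fourth vertex is $q$, then the fifth is $p$. Now $t'$ beats all other unvisited vertices and is visited too early. Otherwise, the fourth vertex is $e_0$ or $f_0$ and lies in the set $U=V(G)\setminus\{r,s,p,q,d_0,t'\}$, which induces a connected subgraph. As long as $U$ is not exhausted, some unvisited vertex of $U$ has a visited neighbor in $U$ and hence beats $p$ and $q$. Once $U$ is exhausted, $t'$ beats $p$ and $q$ because it is adjacent to $t\in U$. Again, $t'$ is not last.

So the third vertex is $p$. By Observation~\ref{obs:next}(ii), it is followed by $q$ and then by $d_0$.
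\end{claimproof}

Conversely, LDFS can start with $(r,s,p,q,d_0)$. Indeed, $s$ is tied with $t'$, then $p$ is tied with $d_0$, then $q$ is forced, and then $d_0$ beats $t'$ because $s$ was visited after $r$.

\begin{claim}\label{cl:clock}
The LDFS orderings that start with $(r,s,p,q,d_0)$ are exactly those that continue with $e_0$ and $f_0$, in either order, and then with
\[
a_1,b_1,c_1,v_1,v_1',d_1,e_1,f_1,\quad
a_2,b_2,c_2,v_2,v_2',d_2,e_2,f_2,\quad\dots,\quad
a_h,b_h,c_h,v_h,v_h',
\]
where $(v_1,\dots,v_h)$ is a run.
\end{claim}

\begin{claimproof}
The unvisited neighbors $e_0$ and $f_0$ of $d_0$ are tied. Whichever is chosen, the other one follows by Observation~\ref{obs:next}(iii). Then $a_1$ is next, as it is the only unvisited vertex adjacent to both.

Assume that the ordering has the stated form up to $a_i$. The following table lists the subsequent steps. In every row except the third, the vertex in the last column is the only unvisited neighbor of the current vertex that has a neighbor in $W$. Thus, it is forced by Observation~\ref{obs:next}(iii).
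\begin{center}
\begin{tabular}{cllc}
\toprule
current & unvisited neighbors lie in & $W$ & next\\
\midrule
$a_i$ & $\{b_i,c_i\}\cup Q_i'$ & $\{e_{i-1},f_{i-1}\}$ & $b_i$\\
$b_i$ & $\{c_i,d_i,e_i\}$ & $\{a_i\}$ & $c_i$\\
$c_i$ & $Q_i$ & & $v_i$\\
$v_i$ & $\{v_i'\}\cup (V(H)\setminus Q_i)\cup\{c_j\mid j>i\}$ & $\{a_i,b_i,c_i\}$ & $v_i'$\\
$v_i'$ & $\{d_i\}\cup\{a_j,d_j\mid j>i\}$ & $\{b_i,c_i,v_i\}$ & $d_i$\\
$d_i$ & $\{e_i,f_i\}\cup Q_i'$ & $\{b_i,c_i,v_i,v_i'\}$ & $e_i$\\
$e_i$ & $\{f_i,a_{i+1}\}$ & $\{d_i\}$ & $f_i$\\
$f_i$ & $\{a_{i+1},b_{i+1}\}$ & $\{e_i\}$ & $a_{i+1}$\\
\bottomrule
\end{tabular}
\end{center}
The fourth row uses that $Q_i$ is independent. For $i=h$, the search ends after that row.

It remains to consider the third row. The class $Q_i$ contains an unvisited vertex, since it occurs only $|Q_i|$ times in the schedule. Every visited vertex outside $V(H)$ is adjacent to all or to none of the unvisited vertices of $Q_i$. Therefore, these vertices compare in $G$ exactly as they compare in $H$ after $(v_1,\dots,v_{i-1})$. The possible choices for $v_i$ are thus precisely those allowed in a run.
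\end{claimproof}

By Claims~\ref{cl:start} and~\ref{cl:clock}, some LDFS ordering of $G$ ends with $t'$ if and only if some run ends with $t$.
\end{proof}

\subsection{Verifying a Coloring}

We now reduce \ThreeColor{} to \Sched{}. Two devices are taken from the lower bound for subgraph isomorphism by Cygan et al.~\cite{cygan}. We color groups of $\Theta(\log N)$ vertices at once, and we guess in advance how often each coloring of a group is used. What remains to be found is a permutation that distributes these colorings among the groups. The search chooses this permutation at the beginning and replays it through private neighbors, as in~\cite{source}.

To test the edges, we cannot afford one vertex for every pair of a group and a coloring. Instead, we split the edges into blocks and arrange the blocks in a square array. The blocks of a row share the vertices that record colorings, and the blocks of a column share the vertices that test them. A row and a column meet in only one block, so the edges between their vertices can describe that block. Since LDFS prefers recent neighbors, a single vertex suffices to hide the records of all earlier blocks.

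\begin{lemma}\label{lem:color}
Given a graph $F$ with $N$ vertices and maximum degree at most four, we can construct in $2^{\O(N/\log N)}$ time a list of instances of \Sched{}, each with $\O(N/\log N)$ vertices, such that $F$ is 3-colorable if and only if the list contains a yes-instance.
\end{lemma}

\begin{proof}
We may assume that $F$ has no isolated vertices and that $N\ge 3^{11}$. Let
\[
\ell=\left\lfloor \tfrac{1}{11}\log_3 N\right\rfloor,\qquad
Y=\{1,2,3\}^\ell,\qquad M=|Y|\le N^{1/11}.
\]
We call the elements of $Y$ \emph{words}.

\medskip\noindent\emph{Blocks and groups.}
We partition the at most $2N$ edges of $F$ into \emph{blocks} $E_{ij}$, where $(i,j)\in[M]^2$, each of size at most $\lceil 2N/M^2\rceil$. The \emph{type} of a vertex is the set of pairs $(i,j)$ such that the vertex is incident to an edge of $E_{ij}$. A type consists of one to four pairs, so at most $M^8$ types occur. We split the vertices of each type into \emph{groups} of size $\ell$ and at most one smaller group. After numbering the vertices within each group, every word defines a coloring of that group; surplus letters are ignored.

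Fix a linear order of the groups. Let $g_{ij}^1,\dots,g_{ij}^{S_{ij}}$ be the groups whose type contains $(i,j)$, listed in this order. Their union is the set of endpoints of the edges in $E_{ij}$. Hence,
\[
S_{ij}\le S:=\left\lfloor \frac{2\lceil 2N/M^2\rceil}{\ell}\right\rfloor+M^8.
\]
We set $\nu=M^2S$. Then $\nu=\O(N/\ell+M^{10})=\O(N/\log N)$, and there are at most $\sum_{i,j}S_{ij}\le\nu$ groups.

Let $k,k'\in[S_{ij}]$, possibly equal, and let $y,y'\in Y$. We say that $(k,y)$ and $(k',y')$ \emph{clash in $E_{ij}$} if there is an edge $uv\in E_{ij}$ with $u\in g_{ij}^k$ and $v\in g_{ij}^{k'}$ such that the color of $u$ under $y$ equals the color of $v$ under $y'$. An assignment $\varphi$ of words to the groups defines a proper coloring of $F$ if and only if
\begin{equation}\label{eq:proper}
(k,\varphi(g_{ij}^k))\text{ and }(k',\varphi(g_{ij}^{k'}))
\text{ do not clash in }E_{ij}\text{, for all }i,j\in[M]\text{ and }k,k'\in[S_{ij}].
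\end{equation}

\medskip\noindent\emph{Guessing multiplicities.}
A \emph{census} consists of non-negative integers $\mu(\theta,y)$, $\alpha(i,k,y)$, and $\beta(j,k,y)$ for all occurring types $\theta$, all $i,j\in[M]$, all $k\in[S]$, and all $y\in Y$. We require that $\sum_y\mu(\theta,y)$ is the number of groups of type $\theta$, and that $\alpha$ and $\beta$ each have total sum at most $\nu$. Every assignment $\varphi$ has its own census, given by
\begin{align*}
\mu(\theta,y)&=|\{g\mid g\text{ is a group of type }\theta\text{ and }\varphi(g)=y\}|,\\
\alpha(i,k,y)&=|\{j\mid k\le S_{ij}\text{ and }\varphi(g_{ij}^k)=y\}|,\\
\beta(j,k,y)&=|\{i\mid k\le S_{ij}\text{ and }\varphi(g_{ij}^k)=y\}|.
\end{align*}
A census has at most $M^9+2\nu\le3\nu$ entries, and their sum is at most $3\nu$. So there are at most $\binom{6\nu}{3\nu}\le2^{6\nu}$ censuses. We enumerate them and construct one instance for each.

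\medskip\noindent\emph{The graph.}
The graph $H$ has the following classes.
\begin{itemize}
\item The class $X$ contains, for all $\theta$ and $y$, exactly $\mu(\theta,y)$ \emph{tokens} with type $\theta$ and word $y$.
\item For every type $\theta$, every $(i,j)\in\theta$, and every $z\in\{1,2\}$, the class $P^z_{ij\theta}$ contains one \emph{copy} of each token of type $\theta$.
\item The class $R$ contains one \emph{relay} for each copy. Copies and relays inherit the word of their token.
\item For $i\in[M]$ and $k\in[S]$, the class $A_{ik}$ contains, for each $y\in Y$, exactly $\alpha(i,k,y)$ \emph{ordinary} vertices with word $y$ and one \emph{alarm} with word $y$. The classes $B_{jk}$ are defined in the same way from $\beta(j,k,y)$.
\item For $i,j\in[M]$, there is a class consisting of a single \emph{marker} $m_{ij}$.
\item The class $T$ consists of two vertices $t$ and $t_0$.
\end{itemize}
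The edges of $H$ are as follows.
\begin{enumerate}
\item Every copy is adjacent to its token and to its relay.
\item Every relay is adjacent to all vertices of the $A$-classes and $B$-classes that have its word.
\item Every marker is adjacent to all ordinary vertices of the $B$-classes.
\item An ordinary vertex of $A_{ik}$ with word $y$ is adjacent to the alarm of $B_{jk'}$ with word $y'$ if and only if $k,k'\le S_{ij}$ and the pairs $(k,y)$ and $(k',y')$ clash in $E_{ij}$.
\item The vertex $t$ is adjacent to all alarms.
\end{enumerate}
All classes are independent. There are at most $\nu$ tokens, at most $\nu$ markers, and at most $2\nu$ each of copies, relays, ordinary vertices, and alarms. Thus, $|V(H)|\le10\nu+2$.

\medskip\noindent\emph{The schedule.}
Let $\theta(i,j,k)$ denote the type of $g_{ij}^k$. The schedule has three stages.
\begin{description}
\item[Stage 1.] The class $X$ is scheduled $|X|$ times.
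\item[Stage 2.] For each pair $(i,j)\in[M]^2$ in turn, we schedule
\begin{itemize}
\item the class $\{m_{ij}\}$;
\item for $k=1,\dots,S_{ij}$, the \emph{write triple} $(P^1_{ij\theta(i,j,k)},\,R,\,A_{ik})$ of the group $g_{ij}^k$;
\item for $k=1,\dots,S_{ij}$, the \emph{test triple} $(P^2_{ij\theta(i,j,k)},\,R,\,B_{jk})$ of the group $g_{ij}^k$.
\end{itemize}
\item[Stage 3.] We schedule $T$. Then we schedule each $A$-class and each $B$-class until its number of occurrences equals its size. Finally, we schedule $T$ again.
\end{description}
In Stage~2, each $P$-class and the class $R$ occur exactly as often as they have vertices. Each $A$-class and each $B$-class occurs there at most $M$ times and contains $M$ alarms. Hence, this is a valid schedule. The target vertex is $t$.

\medskip\noindent\emph{Correctness.}
We call an initial part of a run \emph{quiet} if it contains no alarm. The vertex $t_0$ is isolated. At the beginning of Stage~3, it is tied with $t$ if the run has been quiet, and it is beaten by $t$ otherwise. So some run ends with $t$ if and only if the first two stages can be completed quietly.

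In Stage~1, all tokens have empty labels and can be visited in any order. Given such an order, we match the groups of each type, in their fixed order, with the tokens of that type, from the last visited to the first visited. Let $\varphi(g)$ be the word of the token matched with $g$. Every assignment whose multiplicities are given by $\mu$ arises in this way.

\begin{claim}\label{cl:replay}
In every triple of a group $g$, the run first visits a copy of the token matched with $g$ and then the relay of this copy.
\end{claim}

\begin{claimproof}
Assume that this holds for all earlier triples. Then no relay has been visited before its copy, so the label of every unvisited copy consists of its token only. Thus, each $P$-class is traversed in the reverse order of its tokens. The triples that use $P^z_{ij\theta}$ belong to the groups of type $\theta$, one for each group and in their fixed order. Hence, the stated copy is chosen. Its relay is unvisited and is its only neighbor in $R$, so it is chosen next.
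\end{claimproof}

\begin{claim}\label{cl:test}
Suppose that the run is quiet before the third step of a triple of the group $g_{ij}^k$ in the part of Stage~2 for $(i,j)$, and let $y=\varphi(g_{ij}^k)$. Then the vertex chosen in this step has the word $y$. Moreover, an ordinary vertex can be chosen if and only if
\begin{enumerate}
\item[(i)] the scheduled class contains an unvisited ordinary vertex with word $y$, and
\item[(ii)] in the case of a test triple, $(k,y)$ clashes in $E_{ij}$ with none of the pairs $(k',\varphi(g_{ij}^{k'}))$, where $k'\in[S_{ij}]$.
\end{enumerate}
\end{claim}

\begin{claimproof}
By Claim~\ref{cl:replay}, the last visited vertex is a relay with word $y$. Its neighbors in the scheduled class are the vertices with word $y$, and the alarm $x$ among them is unvisited. This proves the first statement and the necessity of~(i). Now let $u$ be an unvisited ordinary vertex with word $y$ in this class. All such vertices are tied, so $u$ can be chosen if and only if $x$ does not beat it.

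In a write triple, the neighborhoods of $u$ and $x$ differ only in alarms and in $t$. None of these has been visited, so $u$ and $x$ are tied.

In a test triple, the visited vertices adjacent to $u$ but not to $x$ are the visited markers, and the most recent of them is $m_{ij}$. The visited vertices adjacent to $x$ but not to $u$ are the visited neighbors of $x$ in the $A$-classes. Hence, $x$ beats $u$ if and only if one of these was visited after $m_{ij}$. By the first statement, the vertices of $A$-classes visited after $m_{ij}$ are precisely one ordinary vertex of $A_{ik'}$ with word $\varphi(g_{ij}^{k'})$ for each $k'\in[S_{ij}]$. By the fourth rule for the edges, $x$ is adjacent to one of them if and only if (ii) fails.
\end{claimproof}

If the first two stages can be completed quietly for some census, then Claim~\ref{cl:test}(ii) shows that $\varphi$ satisfies~\eqref{eq:proper}. Thus, $F$ is 3-colorable.

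Conversely, let $\varphi$ be an assignment that satisfies~\eqref{eq:proper}. Consider the instance for the census of $\varphi$, and visit the tokens in an order that yields $\varphi$. Condition~(ii) always holds. By the definition of $\alpha$ and $\beta$, every $A$-class and every $B$-class contains exactly as many ordinary vertices with word $y$ as there are triples that request this word from it. So condition~(i) always holds as well, and the first two stages can be completed quietly.
\end{proof}

Combining the two reductions gives our main result.

\begin{theorem}\label{thm:ldfs}
Unless the ETH fails, there is a constant $c>0$ such that \EV{} of LDFS cannot be solved in $\O(n^{cn})$ time on connected graphs with $n$ vertices. In particular, it cannot be solved in $2^{o(n\log n)}$ time.
\end{theorem}

\begin{proof}
Let $F$ be a graph with $N$ vertices and maximum degree at most four. By Lemmas~\ref{lem:color} and~\ref{lem:steer}, we can compute in $2^{o(N)}$ time a list of instances of \EV{} of LDFS that contains a yes-instance if and only if $F$ is 3-colorable. Each of them has $n=\O(N/\log N)$ vertices, so $n\log_2 n\le KN$ for an absolute constant $K$. An algorithm with running time $\O(n^{cn})$ would therefore decide whether $F$ is 3-colorable in $2^{cKN+o(N)}$ time. For $c=\delta/(2K)$, this contradicts Lemma~\ref{lem:eth}.
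\end{proof}

By Claim~\ref{cl:start}, the bound also holds if the start vertex is prescribed. It also holds for the more general problem \PSO{} of LDFS. In all three cases, testing every ordering gives a matching upper bound of $2^{\O(n\log n)}$.

\section{A Faster Algorithm for LBFS}\label{sec:lbfs}

The markers in the previous section work because a new neighbor can overturn a comparison of LDFS labels. In LBFS, a comparison is final as soon as the labels differ. We show that $\O(n\log\log n)$ bits of information about a suitable LBFS ordering suffice to construct another suitable one. From now on, ``beats'' refers to the rule of LBFS.

Let $V=V(G)$. The \emph{row} of a vertex $a$ is the function $\rho_a$ on $V$ with $\rho_a(a)=2$, with $\rho_a(u)=1$ for all neighbors $u$ of $a$, and with $\rho_a(u)=0$ otherwise. For distinct vertices $a$ and $b$, let
\[
D(a,b)=\{u\in V\mid \rho_a(u)\ne\rho_b(u)\}.
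\]
This set contains $a$ and $b$. For an arbitrary ordering $\tau$ of $V$, let $d_\tau(a,b)$ be the first vertex of $D(a,b)$ in $\tau$. We write $a>_\tau b$ if $\rho_a(u)>\rho_b(u)$ for $u=d_\tau(a,b)$. Thus, $>_\tau$ is the lexicographic order of the rows when they are read in the order $\tau$.

\begin{observation}\label{obs:rows}
If $\sigma$ is an LBFS ordering and $a\prec_\sigma b$, then $a>_\sigma b$.
\end{observation}

\begin{proof}
Let $u=d_\sigma(a,b)$. If $u=a$, the statement is clear. Otherwise, $u\prec_\sigma a$, and $u$ is the earliest vertex in which the labels of $a$ and $b$ differ when $a$ is chosen. Since $b$ does not beat $a$, the vertex $u$ is a neighbor of $a$.
\end{proof}

We call a partial order $\lhd$ on $V$ \emph{self-supporting} if $a\lhd b$ implies $a>_\tau b$ for every linear extension $\tau$ of $\lhd$. Such an order can be followed greedily.

\begin{lemma}\label{lem:greedy}
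Let $\lhd$ be self-supporting. If LBFS always chooses a vertex that is $\lhd$-minimal among the unbeaten unvisited vertices, then it produces a linear extension of $\lhd$.
\end{lemma}

\begin{proof}
Assume that the visited vertices form a prefix of a linear extension $\tau$, and let $b$ be chosen next. Suppose that $a\lhd b$ for some unvisited vertex $a$. Then $a>_\tau b$. If $d_\tau(a,b)$ has been visited, then $a$ beats $b$. Otherwise, $a$ and $b$ are tied, and $a$ is unbeaten as well. Both cases contradict the choice of $b$. So appending $b$ again gives a prefix of a linear extension.
\end{proof}

To find a self-supporting order, we record a small part of the comparisons between rows.

\begin{definition}[sketch]
Let $\sigma$ be an ordering of $V$. We define \emph{cells} recursively, starting with the cell $V$ at \emph{level} $0$. Let $Z$ be a cell at level $\lambda$. Its \emph{leader} $z$ is the $\lceil |Z|/2\rceil$-th element of $Z$ with respect to $>_\sigma$. Two vertices $a,b\in Z\setminus\{z\}$ are equivalent if $d_\sigma(a,z)$ and $d_\sigma(b,z)$ are the same vertex $u$ and $\rho_a(u)=\rho_b(u)$. The equivalence classes are cells at level $\lambda+1$.

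The \emph{sketch} of $\sigma$ consists of all cells $Z$, their leaders $z$, and the vertices $d_\sigma(a,z)$ for $a\in Z\setminus\{z\}$. An ordering $\tau$ \emph{agrees} with the sketch if $d_\tau(a,z)=d_\sigma(a,z)$ for all these pairs $(a,z)$.
\end{definition}

Equivalent vertices lie on the same side of $z$ with respect to $>_\sigma$. Hence, the size of the cells at least halves from one level to the next, and there are at most $L=\lfloor\log_2 n\rfloor+1$ levels. Every vertex is the leader of exactly one cell.

\begin{lemma}\label{lem:rules}
Given the sketch of $\sigma$ and distinct vertices $a$ and $b$, we can in polynomial time either
\begin{enumerate}
\item[(i)] establish that the truth of $a>_\tau b$ is the same for all $\tau$ that agree with the sketch, or
\item[(ii)] find distinct vertices $u$ and $w$ such that, for all these $\tau$, we have $a>_\tau b$ if and only if $u\prec_\tau w$.
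\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the smallest cell that contains $a$ and $b$, let $z$ be its leader, and let $\tau$ agree with the sketch. The sketch determines how each vertex of $Z\setminus\{z\}$ compares with $z$ under $>_\tau$. So (i) holds if $z\in\{a,b\}$ or if $a$ and $b$ lie on different sides of $z$.

Otherwise, let $x=d_\sigma(a,z)$ and $y=d_\sigma(b,z)$. If $x=y$, then $\rho_a(x)\ne\rho_b(x)$ by the minimality of $Z$. Both rows coincide with $\rho_z$ before $x$ in $\tau$. Hence, $d_\tau(a,b)=x$, and (i) holds. If $x\ne y$, then $d_\tau(a,b)$ is the earlier of $x$ and $y$ in $\tau$, and exactly one of the two rows differs from $\rho_z$ at this vertex. If $a$ and $b$ are both greater than $z$, it follows that $a>_\tau b$ if and only if $x\prec_\tau y$. If both are smaller than $z$, then $a>_\tau b$ if and only if $y\prec_\tau x$.
\end{proof}

In case (ii), we call $(u,w)$ the \emph{reason} for $(a,b)$.

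\begin{lemma}\label{lem:closure}
Let $\pi$ be a partial order on $V$, and let $\sigma$ be an LBFS ordering that extends $\pi$. Given $G$, $\pi$, and the sketch of $\sigma$, we can compute an LBFS ordering that extends $\pi$ in polynomial time.
\end{lemma}

\begin{proof}
Let $\lhd$ be the smallest transitive relation on $V$ with the following properties.
\begin{enumerate}
\item It contains $\pi$.
\item For every cell $Z$ with leader $z$ and every $a\in Z\setminus\{z\}$, it places $d_\sigma(a,z)$ before all other vertices of $D(a,z)$.
\item If it contains a pair that has a reason, then it contains this reason.
\end{enumerate}
We can compute $\lhd$ in polynomial time by adding required pairs until none is missing. The relation $\prec_\sigma$ has all three properties, the third one by Observation~\ref{obs:rows} and Lemma~\ref{lem:rules}. Hence, $\lhd$ is contained in $\prec_\sigma$ and is a partial order.

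Let $\tau$ be a linear extension of $\lhd$, and let $a\lhd b$. By the second property, $\tau$ agrees with the sketch. If $(a,b)$ has a reason, then the third property gives $a>_\tau b$. Otherwise, $a$ and $b$ compare in the same way under $>_\tau$ and $>_\sigma$, and $a>_\sigma b$ by Observation~\ref{obs:rows}. Thus, $\lhd$ is self-supporting, and we apply Lemma~\ref{lem:greedy}.
\end{proof}

It remains to enumerate the sketches. The next lemma shows that we only need to know how often each vertex is recorded at each level. It is an algorithmic form of the known fact that a vertex of a Minkowski sum of simplices is the sum of a unique choice of their vertices (see~\cite{postnikov} for these polytopes).

\begin{lemma}\label{lem:counts}
Let $D_1,\dots,D_r$ be non-empty subsets of $V$, and let $\sigma$ be an ordering of $V$. For $u\in V$, let $k(u)$ be the number of indices $i$ such that $u$ is the first vertex of $D_i$ in $\sigma$. Given only the sets and the function $k$, we can compute the first vertex of every $D_i$ in polynomial time.
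\end{lemma}

\begin{proof}
If $r>0$, then there is a vertex $u$ such that $k(u)$ is positive and equals the number of indices $i$ with $u\in D_i$. The first vertex of the union of the sets is an example. Every vertex with this property is first in all sets that contain it. We choose any such $u$, record it for these sets, delete them, set $k(u)=0$, and repeat.
\end{proof}

\begin{theorem}\label{thm:lbfs}
\PSO{} of LBFS, and hence \EV{} of LBFS, can be solved in $2^{\O(n\log\log n)}$ time and polynomial space.
\end{theorem}

\begin{proof}
Consider the sketch of an ordering $\sigma$. For a level $\lambda$ and a vertex $u$, let $k_\lambda(u)$ be the number of pairs $(a,z)$ such that $z$ is the leader of a cell $Z$ at level $\lambda$, $a\in Z\setminus\{z\}$, and $d_\sigma(a,z)=u$. The \emph{code} of $\sigma$ consists of the table of these numbers and, for every vertex, the level at which it is a leader.

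The sketch can be recovered from the code in polynomial time. Assume that the cells at level $\lambda$ are known. The code identifies their leaders. Applying Lemma~\ref{lem:counts} to all sets $D(a,z)$ of this level together, with the function $k_\lambda$, yields the vertices $d_\sigma(a,z)$. These determine the cells at level $\lambda+1$.

Next, we count the possible codes. There are at most $L^n$ ways to assign the levels. The table has $Ln$ entries, and their sum is at most $Ln$. The number of vertices $u$ with $k_\lambda(u)>0$ is at most the number of cells at level $\lambda+1$. As there are $n$ cells in total, at most $n$ entries of the table are positive. Such a table is determined by the positions of its positive entries and by the set of their partial sums, taken in a fixed order. Both are subsets of $[Ln]$ of size at most $n$. So the number of candidate codes is at most
\[
L^n\cdot\Bigg(\sum_{i=0}^{n}\binom{Ln}{i}\Bigg)^{2}
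\le L^n(eL)^{2n}=2^{\O(n\log\log n)}.
\]

Let $\pi$ be the given partial order. We enumerate the candidate codes one at a time, decode each of them, and apply the procedure of Lemma~\ref{lem:closure}. We discard a candidate if the decoding fails or if the computed relation is not a partial order. We accept if we obtain an LBFS ordering that extends $\pi$. As this condition is checked directly, we never accept a no-instance. For a yes-instance, the code of any solution leads to acceptance by Lemma~\ref{lem:closure}.
\end{proof}

\section{Further Research}

Under the ETH, Theorems~\ref{thm:ldfs} and~\ref{thm:lbfs} determine the complexity of \EV{} of LDFS up to a constant factor in the exponent and separate it from that of LBFS. The main remaining question is whether \EV{} of LBFS can be solved in $2^{\O(n)}$ time. The factor $\log\log n$ in our exponent comes from distributing the information of the code over $\O(\log n)$ levels. The sketch provides a rule for every pair of vertices, although Lemma~\ref{lem:closure} only needs the pairs of one partial order. This may leave room for a shorter code.

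It is also natural to ask on which graph classes the lower bound persists. On chordal graphs, \EV{} of LDFS can be solved in linear time~\cite{rong}. We do not know whether Theorem~\ref{thm:ldfs} holds for bipartite graphs or for cocomparability graphs. Finally, Lemma~\ref{lem:steer} does not depend on the problem that is encoded. It may therefore help to determine how the complexity of finding LDFS trees with few or many leaves~\cite{source} depends on the number of vertices.

\begin{thebibliography}{99}
\small

\bibitem{endvertex}
J.~Beisegel, C.~Denkert, E.~Köhler, M.~Krnc, N.~Piva\v{c}, R.~Scheffler, and M.~Strehler.
On the end-vertex problem of graph searches.
\emph{Discrete Mathematics \& Theoretical Computer Science}, 21(1), 2019.

\bibitem{source}
J.~Beisegel, E.~Köhler, R.~Scheffler, and M.~Strehler.
On kernels and leaves: Searching for bare and lush trees.
arXiv:2609.29451, 2026.

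\bibitem{ordering}
H.~L. Bodlaender, F.~V. Fomin, A.~M.~C.~A. Koster, D.~Kratsch, and D.~M. Thilikos.
A note on exact algorithms for vertex ordering problems on graphs.
\emph{Theory of Computing Systems}, 50(3), 2012.

\bibitem{chm}
P.~Charbit, M.~Habib, and A.~Mamcarz.
Influence of the tie-break rule on the end-vertex problem.
\emph{Discrete Mathematics \& Theoretical Computer Science}, 16(2), 2014.

\bibitem{pathcover}
D.~G. Corneil, B.~Dalton, and M.~Habib.
LDFS-based certifying algorithm for the minimum path cover problem on cocomparability graphs.
\emph{SIAM Journal on Computing}, 42(3), 2013.

\bibitem{ckl}
D.~G. Corneil, E.~Köhler, and J.-M. Lanlignel.
On end-vertices of Lexicographic Breadth First Searches.
\emph{Discrete Applied Mathematics}, 158(5), 2010.

\bibitem{unified}
D.~G. Corneil and R.~M. Krueger.
A unified view of graph searching.
\emph{SIAM Journal on Discrete Mathematics}, 22(4), 2008.

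\bibitem{dompair}
D.~G. Corneil, S.~Olariu, and L.~Stewart.
Linear time algorithms for dominating pairs in asteroidal triple-free graphs.
\emph{SIAM Journal on Computing}, 28(4), 1999.

\bibitem{interval}
D.~G. Corneil, S.~Olariu, and L.~Stewart.
The LBFS structure and recognition of interval graphs.
\emph{SIAM Journal on Discrete Mathematics}, 23(4), 2010.

\bibitem{cygan}
M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a.
Tight lower bounds on graph embedding problems.
\emph{Journal of the ACM}, 64(3), 2017.

\bibitem{hadwiger}
F.~V. Fomin, D.~Lokshtanov, I.~Mihajlin, S.~Saurabh, and M.~Zehavi.
Computation of Hadwiger number and related contraction problems: Tight lower bounds.
\emph{ACM Transactions on Computation Theory}, 13(2), 2021.

\bibitem{gjs}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1(3), 1976.

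\bibitem{gorzny}
J.~Gorzny and J.~Huang.
End-vertices of LBFS of (AT-free) bigraphs.
\emph{Discrete Applied Mathematics}, 225, 2017.

\bibitem{ipz}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4), 2001.

\bibitem{kim}
E.~J. Kim and D.~Gon\c{c}alves.
On exact algorithms for the permutation CSP.
\emph{Theoretical Computer Science}, 511, 2013.

\bibitem{klm}
D.~Kratsch, M.~Liedloff, and D.~Meister.
End-vertices of graph search algorithms.
In \emph{Algorithms and Complexity (CIAC)}, 2015.

\bibitem{postnikov}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{International Mathematics Research Notices}, 2009(6), 2009.

\bibitem{rong}
G.~Rong, Y.~Cao, J.~Wang, and Z.~Wang.
Graph searches and their end vertices.
\emph{Algorithmica}, 84, 2022. arXiv:1905.09505.

\bibitem{rose}
D.~J. Rose, R.~E. Tarjan, and G.~S. Lueker.
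Algorithmic aspects of vertex elimination on graphs.
\emph{SIAM Journal on Computing}, 5(2), 1976.

\bibitem{psop}
R.~Scheffler.
Linearizing partial search orders.
In \emph{Graph-Theoretic Concepts in Computer Science (WG)}, 2022. arXiv:2206.14556.

\end{thebibliography}
\end{document}
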